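\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem*{notations*}{Notations}

\newcommand{\pa}{\partial}
\newcommand{\va}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}

\title{\textbf{An elementary proof of sharp weighted trace inequalities on Riemannian manifolds}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, direct proof of the sharp weighted trace inequalities of Jin and Xiong on compact Riemannian manifolds with boundary. It consists of applying the Euclidean inequality to explicit multiples of the given function, in coordinates based at a center of mass, and adding the results. No minimizers, elliptic regularity or blow-up analysis are involved. The proof also removes the restriction on the dimension in the case $\sigma>1/2$.
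\end{abstract}

\section{Introduction}

Sobolev spaces weighted by a power of the distance to the boundary are the natural energy spaces for many degenerate elliptic equations; see Maz'ya \cite{Maz} for the general theory. This paper concerns the best constant in their critical trace embedding.

The model case is the half space $\R^{n+1}_+=\{(x,t):x\in\R^n,\ t>0\}$. Let $n\ge2$, $\sigma\in(0,1)$ and $q=\frac{2n}{n-2\sigma}$. The sharp fractional Sobolev inequality of Lieb \cite{Lieb} and the extension formula of Caffarelli-Silvestre \cite{CS} give
\begin{equation}\label{eq:euclid}
\left(\int_{\R^n}|U(x,0)|^q\,\ud x\right)^{2/q}\le S(n,\sigma)\int_{\R^{n+1}_+}t^{1-2\sigma}|\nabla U|^2\,\ud x\,\ud t
\end{equation}
for all $U\in C_c^\infty(\R^n\times[0,\infty))$; see also Corollary 5.3 of \cite{GQ}. The best constant is
\[
S(n,\sigma)=\frac{\Gamma(\sigma)}{2\pi^{\sigma}\Gamma(1-\sigma)}\,
\frac{\Gamma(\frac{n-2\sigma}{2})}{\Gamma(\frac{n+2\sigma}{2})}
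\left(\frac{\Gamma(n)}{\Gamma(n/2)}\right)^{2\sigma/n}.
\]

Now let $(M,g)$ be a smooth compact Riemannian manifold of dimension $n+1$ with smooth boundary, and let $d$ be the distance to $\pa M$. A \emph{defining function} is a function $\rho\in C^\infty(\overline M)$ which is positive in the interior and vanishes on $\pa M$ with nonzero gradient. The completion of $C^\infty(\overline M)$ in the norm $\big(\int_M\rho^{1-2\sigma}(u^2+|\nabla_gu|^2)\,\ud v_g\big)^{1/2}$ is denoted by $H^1(\rho^{1-2\sigma},M)$. Boundary values of its elements are given by the usual bounded trace operator into $L^2(\pa M)$.

We prove the two main theorems of Jin-Xiong \cite{JX} in the following form.

\begin{thm}\label{thm:A}
Suppose that $n\ge 2$, $0<\sigma\le\frac12$, and that the defining function $\rho$ has $|\nabla_g\rho|=1$ on $\pa M$. Then, for some $A>0$ depending only on $M,g,n,\rho,\sigma$, every $u\in H^1(\rho^{1-2\sigma},M)$ satisfies
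\begin{equation}\label{eq:main}
\left(\int_{\pa M}|u|^q\,\ud s_g\right)^{2/q}\le S(n,\sigma)\int_M\rho^{1-2\sigma}|\nabla_gu|^2\,\ud v_g+A\int_{\pa M}u^2\,\ud s_g.
\end{equation}
\end{thm}

\begin{thm}\label{thm:B}
Suppose that $n\ge2$, $\frac12<\sigma<1$, that $\pa M$ is totally geodesic, and that the defining function satisfies $\rho=d+O(d^3)$ near $\pa M$. Then the conclusion of Theorem \ref{thm:A} holds.
\end{thm}

\begin{rem}
In \cite{JX}, Theorem \ref{thm:B} is proved for $n\ge4$. To our knowledge the cases $n=2,3$ are new. Some hypothesis on $\pa M$ is necessary when $\sigma>\frac12$; see Remark 1.2 of \cite{JX}.
\end{rem}

\begin{rem}
As is well known, $S(n,\sigma)$ cannot be lowered in \eqref{eq:main}. Indeed, take $U$ as in \eqref{eq:euclid} and put $u=\va^{-(n-2\sigma)/2}U(x/\va,t/\va)$ in Fermi coordinates at a boundary point. As $\va\to0$, the first two integrals in \eqref{eq:main} converge to those in \eqref{eq:euclid}, and the last is $O(\va^{2\sigma})$.
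\end{rem}

For $\sigma=\frac12$, inequality \eqref{eq:euclid} is due to Escobar \cite{E} and Beckner \cite{Be}, and Theorem \ref{thm:A} to Li-Zhu \cite{LZ}. The corresponding statement for the Sobolev embedding on closed manifolds was conjectured by Aubin \cite{Au76}. It was proved by Hebey-Vaugon \cite{HV} for $W^{1,2}$, and by Aubin-Li \cite{AL} and Druet \cite{D} for $W^{1,p}$. The weighted energy in \eqref{eq:main} appears in the fractional Yamabe problem; see Chang-Gonz\'alez \cite{CG} and Gonz\'alez-Qing \cite{GQ}. Later related results include a Sobolev-Poincar\'e version of \eqref{eq:main} by Tang-Zhou \cite{TZ}, and fractional Sobolev inequalities on closed manifolds, with an arbitrarily small loss in the constant, by Tan-Yan-Yang \cite{TYY}.

Following Li and Zhu, Jin and Xiong assume that \eqref{eq:main} fails for every $A$ and study the blow-up of a family of minimizers. Their proof uses regularity theory for degenerate equations, a Liouville theorem, Moser iteration, a Harnack inequality and a Pohozaev identity, as well as Neumann functions which they construct for this purpose (Theorem 1.3 of \cite{JX}). None of these is needed below. Our only analytic input is \eqref{eq:euclid}, and we use neither its extremals nor the value of its constant.

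Let us describe the argument. We work first on the product $\pa M\times[0,\infty)$. In normal coordinates on $\pa M$ the energy density differs from the Euclidean one by a factor $1+O(|x|^2)$, and the difficulty is to absorb this factor. If $u$ has small support, we place the origin at the center of mass of $|u|^q\,\ud s_g$. Then the $2n$ functions
\[
\Big(1\pm\frac{x_i}{2r}\Big)^{1/q}u,\qquad i=1,\dots,n,
\]
have exactly the same $L^q(\pa M)$ norm as $u$. Since $2/q<1$, averaging their energies multiplies $|\nabla u|^2$ by at most $1-c|x|^2/r^2$, at the cost of a term in $u^2$. For small $r$ this absorbs the error, and a partition of unity then removes the condition on the support. Next, an explicit cutoff in $t$ moves the term in $u^2$ to the boundary and gains a factor $1-(t/\delta)^{2\sigma}$ in the energy. This second gain pays for the difference between $M$ and the product, which is $O(t)$ in Theorem \ref{thm:A} and $O(t^2)$ in Theorem \ref{thm:B}.

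The ingredients have precedents. The use of $q$-th roots of coordinate functions as multipliers, when the first moments of $|u|^q$ vanish, goes back to Aubin's improved inequality on the sphere \cite{Au79}. The closest recent work that we know is that of Frank-Jin-Wang-Xiong \cite{FJWX} on the sharp form of that inequality in $W^{1,p}(\mathbb S^n)$. They average over such multipliers when $p$ is close to $1$, and otherwise absorb localization errors through second moment estimates derived from a stability theorem. In those papers the moment condition is a hypothesis. Here it is arranged by the choice of origin, in the spirit of Hersch \cite{He} and Frank-Lieb \cite{FL}, using the Riemannian center of mass (see Karcher \cite{K}). The partition of unity argument is standard (see \cite{Au76,H}), and the computation with the cutoff in $t$ is a form of the classical ground state substitution.

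\begin{notations*}
The following conventions are used in the rest of the paper.
\begin{itemize}
\item $n\ge2$, $\sigma\in(0,1)$, $q=\frac{2n}{n-2\sigma}>2$ and $S=S(n,\sigma)$.
\item $N=\pa M$ carries the induced metric $h$ and its volume element $\ud s=\ud s_g$. It need not be connected. Its open geodesic balls are denoted by $B_r(y)$.
\item On $Z=N\times[0,\infty)$ we use the metric $\bar g=h+\ud t^2$ and the measure $\ud m=t^{1-2\sigma}\,\ud s\,\ud t$. We identify $N$ with $N\times\{0\}$ and write $\|u\|_p=\|u(\cdot,0)\|_{L^p(N)}$. Functions in $C^\infty_c(Z)$ need not vanish at $t=0$.
\item $\nabla$ and $\Delta$ without a subscript are the Euclidean operators in the coordinates at hand.
\end{itemize}
\end{notations*}

\section{Preliminaries}

We shall use two elementary formulas. For any metric $\gamma$, the product rule gives
\begin{equation}\label{eq:product}
|\nabla_\gamma(\phi u)|^2=\phi^2|\nabla_\gamma u|^2+\langle\nabla_\gamma\phi,\nabla_\gamma(\phi u^2)\rangle_\gamma.
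\end{equation}
Also, since $0<2/q<1$, we have $\binom{2/q}{2j}<0$ for every $j\ge1$, and therefore
\begin{equation}\label{eq:concave}
\frac{(1+a)^{2/q}+(1-a)^{2/q}}{2}=\sum_{j\ge0}\binom{2/q}{2j}a^{2j}\le1-\frac{q-2}{q^2}\,a^2\qquad\text{for }|a|<1.
\end{equation}

The next two lemmas are standard facts about the closed manifold $N$.

\begin{lem}\label{lem:normal}
There are constants $r_0,C_0>0$, with $r_0$ smaller than the injectivity radius of $N$, such that the following holds in any normal coordinates centered at any point of $N$. For $|x|<r_0$, the density $J=\sqrt{\det(h_{ij})}$ satisfies $\frac12\le J\le2$ and $|\nabla J|+|\nabla^2J|\le C_0$, and every smooth function $u(x,t)$ satisfies
\begin{equation}\label{eq:normal}
J^{2/q}|\nabla u|^2\le(1+C_0|x|^2)\,J\,|\nabla_{\bar g}u|^2.
\end{equation}
\end{lem}

\begin{proof}
The coefficients $h_{ij}$ depend smoothly on $x$ and on the orthonormal frame defining the coordinates, and the frame bundle is compact. Hence they are bounded in $C^2$ on a fixed small ball, uniformly in the frame. Since $h_{ij}(0)=\delta_{ij}$ and $\nabla h_{ij}(0)=0$, we get $h^{ij}=\delta^{ij}+O(|x|^2)$ and $J=1+O(|x|^2)$ uniformly, and the assertions follow.
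\end{proof}

\begin{lem}\label{lem:center}
Let $0<r\le r_0$, $z\in N$, and let $f\in C_c(B_{r/3}(z))$ be nonnegative. Then there is $y\in N$ such that $B_{r/3}(z)\subset B_r(y)$ and, in normal coordinates centered at $y$,
\[
\int_{B_r(y)}x_if\,\ud s=0,\qquad i=1,\dots,n.
\]
\end{lem}

\begin{proof}
If $f\equiv0$, take $y=z$. Otherwise, let $y$ be a minimum point of
\[
F(w)=\int_{B_{r/3}(z)}\operatorname{dist}_h(w,p)^2f(p)\,\ud s(p)
\]
on the component of $N$ containing $z$. Since $F(y)\le F(z)<(r/3)^2\int f\,\ud s$, some point of $B_{r/3}(z)$ lies within distance $r/3$ of $y$. Thus $\operatorname{dist}_h(y,z)<2r/3$, and $B_{r/3}(z)\subset B_r(y)$. As $r$ is smaller than the injectivity radius, $F$ is smooth near $y$, and
\[
0=\nabla_hF(y)=-2\int_{B_{r/3}(z)}\exp_y^{-1}(p)\,f(p)\,\ud s(p).\qedhere
\]
\end{proof}

\section{Analysis on the product}

From now on we fix $r\in(0,r_0]$ so small that
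\begin{equation}\label{eq:r}
C_0r^2\le\frac{q-2}{4nq^2}.
\end{equation}
In particular $C_0r^2<1$. All constants in this section depend only on $N,h,n,\sigma$. The following proposition is the main step.

\begin{prop}\label{prop:local}
There is $C_1>0$ such that, for every $z\in N$ and every $u\in C_c^\infty(B_{r/3}(z)\times[0,\infty))$,
\[
\|u\|_q^2\le S\int_Z\big(|\nabla_{\bar g}u|^2+C_1u^2\big)\,\ud m.
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:center} to $f=|u(\cdot,0)|^q$, and use normal coordinates at the resulting point $y$, in which $\ud s=J\,\ud x$. For $|x|<r$ define
\[
\phi_{i,\pm}(x)=\Big(1\pm\frac{x_i}{2r}\Big)^{1/q}J(x)^{1/q},\qquad i=1,\dots,n.
\]
Let $\phi$ be any of these $2n$ functions. Then $\phi u$, extended by zero, belongs to $C_c^\infty(\R^n\times[0,\infty))$, and by the choice of $y$,
\[
\int_{\R^n}|\phi(x)u(x,0)|^q\,\ud x=\int_{B_r(y)}\Big(1\pm\frac{x_i}{2r}\Big)f\,\ud s=\|u\|_q^q.
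\]
We apply \eqref{eq:euclid} to $\phi u$ and expand by \eqref{eq:product}. Since $\phi$ does not depend on $t$, the last term of \eqref{eq:product} can be integrated by parts in $x$ for each fixed $t$. This gives
\begin{equation}\label{eq:each}
\|u\|_q^2\le S\int_{\R^{n+1}_+}t^{1-2\sigma}\big(\phi^2|\nabla u|^2-(\phi\Delta\phi)\,u^2\big)\,\ud x\,\ud t.
\end{equation}
As $\frac12\le1\pm\frac{x_i}{2r}\le\frac32$, the bounds on $J$ in Lemma \ref{lem:normal} give $|\phi\Delta\phi|\le C_1J$, where $C_1$ depends only on $n,q,r,C_0$. By \eqref{eq:concave} and \eqref{eq:r},
\[
\frac1{2n}\sum_{i,\pm}\phi_{i,\pm}^2\le\Big(1-\frac{q-2}{4nq^2}\,\frac{|x|^2}{r^2}\Big)J^{2/q}\le(1-C_0|x|^2)J^{2/q}.
\]
Hence, by \eqref{eq:normal},
\[
\frac1{2n}\sum_{i,\pm}\phi_{i,\pm}^2|\nabla u|^2\le(1-C_0|x|^2)(1+C_0|x|^2)\,J\,|\nabla_{\bar g}u|^2\le J\,|\nabla_{\bar g}u|^2.
\]
Since $\ud m=t^{1-2\sigma}J\,\ud x\,\ud t$, the average of the $2n$ inequalities \eqref{eq:each} yields the proposition.
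\end{proof}

\begin{cor}\label{cor:global}
There is $C_2>0$ such that, for every $u\in C_c^\infty(Z)$,
\begin{equation}\label{eq:global}
\|u\|_q^2\le S\int_Z\big(|\nabla_{\bar g}u|^2+C_2u^2\big)\,\ud m.
\end{equation}
\end{cor}

\begin{proof}
Choose finitely many $\chi_j\in C^\infty(N)$, each supported in a ball of radius $r/3$, with $\sum_j\chi_j^2=1$. The triangle inequality in $L^{q/2}(N)$ gives
\[
\|u\|_q^2=\Big\|\sum_j\chi_j^2u^2\Big\|_{q/2}\le\sum_j\|\chi_ju\|_q^2.
\]
Since $\sum_j\chi_j\nabla_h\chi_j=0$, we also have
\[
\sum_j|\nabla_{\bar g}(\chi_ju)|^2=|\nabla_{\bar g}u|^2+u^2\sum_j|\nabla_h\chi_j|^2.
\]
Applying Proposition \ref{prop:local} to each $\chi_ju$ and summing, we obtain \eqref{eq:global} with $C_2=C_1+\max_N\sum_j|\nabla_h\chi_j|^2$.
\end{proof}

\begin{rem}
So far the variable $t$ has played no role, and the only property of $q$ that we have used is $q>2$. If we omit $t$, take $n\ge3$ and $q=\frac{2n}{n-2}$, and replace \eqref{eq:euclid} by the sharp Sobolev inequality in $\R^n$, the same lines prove the theorem of Hebey-Vaugon \cite{HV} on closed manifolds.
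\end{rem}

We now move the lower order term to the boundary.

\begin{prop}\label{prop:collar}
Let $\delta>0$ satisfy $C_2\delta^2\le4\sigma$, and put $\kappa=\frac{2\sigma}{1-\sigma}\,\delta^{-2\sigma}$. Then, for every $u\in C^\infty(N\times[0,\delta])$,
\begin{equation}\label{eq:collar}
\|u\|_q^2\le S\int_{N\times(0,\delta)}\big(1-(t/\delta)^{2\sigma}\big)|\nabla_{\bar g}u|^2\,\ud m+S\kappa\,\|u\|_2^2.
\end{equation}
\end{prop}

\begin{proof}
For $0\le t\le\delta$ let
\[
\eta(t)=1-\frac{(t/\delta)^{2\sigma}-\sigma(t/\delta)^2}{1-\sigma},
\]
and let $\eta=0$ for $t>\delta$. Then $\eta(0)=1$, $\eta(\delta)=0$, and on $(0,\delta)$,
\begin{equation}\label{eq:eta}
t^{1-2\sigma}\eta'=-\kappa\big(1-(t/\delta)^{2-2\sigma}\big),\qquad
(t^{1-2\sigma}\eta')'=\frac{4\sigma}{\delta^2}\,t^{1-2\sigma}.
\end{equation}
Thus $\eta$ decreases from $1$ to $0$. Since $(t/\delta)^2\le(t/\delta)^{2\sigma}$, we get
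\begin{equation}\label{eq:etabound}
\eta^2\le\eta\le1-(t/\delta)^{2\sigma}\qquad\text{on }[0,\delta].
\end{equation}

Although $\eta u$ is not smooth, \eqref{eq:global} applies to it. Indeed, $|\eta'|\le\kappa t^{2\sigma-1}$, so $\eta'$ belongs to $L^2((0,\delta),t^{1-2\sigma}\ud t)$ and is the limit in that space of functions $\zeta_j\in C_c^\infty(0,\delta)$. By the Cauchy-Schwarz inequality and the integrability of $t^{2\sigma-1}$, the functions $\eta_j(t)=-\int_t^\delta\zeta_j$ converge uniformly to $\eta$. We may therefore apply \eqref{eq:global} to $\eta_ju\in C_c^\infty(Z)$ and pass to the limit. Using \eqref{eq:product}, we find
\begin{equation}\label{eq:etau}
\|u\|_q^2\le S\int_{N\times(0,\delta)}\big(\eta^2|\nabla_{\bar g}u|^2+\eta'\,\pa_t(\eta u^2)+C_2\eta^2u^2\big)\,\ud m.
\end{equation}
Both $t^{1-2\sigma}\eta'$ and $\eta u^2$ are absolutely continuous in $t\in[0,\delta]$. Integration by parts and \eqref{eq:eta} give
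\[
\int_{N\times(0,\delta)}\eta'\,\pa_t(\eta u^2)\,\ud m=\kappa\,\|u\|_2^2-\frac{4\sigma}{\delta^2}\int_{N\times(0,\delta)}\eta u^2\,\ud m.
\]
Insert this in \eqref{eq:etau}. The interior terms in $u^2$ have a nonpositive sum, because $C_2\eta^2\le4\sigma\delta^{-2}\eta$. Now \eqref{eq:collar} follows from \eqref{eq:etabound}.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorems \ref{thm:A} and \ref{thm:B}]
Set $k=1$ for Theorem \ref{thm:A} and $k=2$ for Theorem \ref{thm:B}. In both cases $k\ge2\sigma$.

For some $\delta_0>0$, the normal exponential map identifies $N\times[0,\delta_0]$ with a neighborhood of $\pa M$ in $\overline M$. There $t=d$ and $g=h_t+\ud t^2$, where $h_t$ is a smooth family of metrics on $N$ with $h_0=h$. We claim that, uniformly on $N$,
\begin{equation}\label{eq:expansion}
h_t=h+O(t^k),\qquad\rho=t\big(1+O(t^k)\big).
\end{equation}
For Theorem \ref{thm:A} this is Taylor's formula, since $\rho=0$ and $\pa_t\rho=|\nabla_g\rho|=1$ at $t=0$. For Theorem \ref{thm:B} the second relation is a hypothesis. The first holds because $\pa_th_t|_{t=0}$ is, up to sign, twice the second fundamental form of $\pa M$, which vanishes.

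By \eqref{eq:expansion}, the quantities $\rho^{1-2\sigma}$, $|\nabla_gu|^2$ and $\ud v_g$ agree with $t^{1-2\sigma}$, $|\nabla_{\bar g}u|^2$ and $\ud s\,\ud t$, respectively, up to factors $1+O(t^k)$. Hence there is $K>0$ such that, for all $u\in C^\infty(\overline M)$,
\begin{equation}\label{eq:compare}
(1-Kt^k)\,|\nabla_{\bar g}u|^2\,\ud m\le\rho^{1-2\sigma}|\nabla_gu|^2\,\ud v_g\qquad\text{on }N\times(0,\delta_0).
\end{equation}
Fix $\delta\in(0,\delta_0]$ with $C_2\delta^2\le4\sigma$ and $K\delta^k\le1$. For $0<t<\delta$,
\[
Kt^k\le(t/\delta)^k\le(t/\delta)^{2\sigma}.
\]
Consequently, \eqref{eq:collar} and \eqref{eq:compare} give
\[
\|u\|_q^2\le S\int_{\{d<\delta\}}\rho^{1-2\sigma}|\nabla_gu|^2\,\ud v_g+S\kappa\int_{\pa M}u^2\,\ud s_g.
\]
This proves \eqref{eq:main} for $u\in C^\infty(\overline M)$, with
\[
A=\frac{2\sigma}{1-\sigma}\,S(n,\sigma)\,\delta^{-2\sigma}.
\]

Finally, given $u\in H^1(\rho^{1-2\sigma},M)$, take $u_j\in C^\infty(\overline M)$ converging to $u$. The traces converge in $L^2(\pa M)$ and, along a subsequence, almost everywhere. The right hand side of \eqref{eq:main} for $u_j$ converges to that for $u$, and Fatou's lemma on the left completes the proof.
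\end{proof}

\end{document}
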